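\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\repname}{}
\newtheorem*{repthm}{\repname}
\newenvironment{reptheorem}[1]{\renewcommand{\repname}{Theorem \ref{#1}}\begin{repthm}}{\end{repthm}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\K}{\mathbb K}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Rp}{\R_{\geq0}^n}
\newcommand{\Rpp}{\R_{>0}^n}
\newcommand{\Kx}{\K(\!(x)\!)}
\newcommand{\m}{\mathfrak m}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\In}{\operatorname{In}}
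\newcommand{\lm}{\operatorname{lm}}
\newcommand{\Conv}{\operatorname{Conv}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\title[The staircase of an algebraic Laurent series]{The staircase of a Laurent series algebraic or $D$-finite over the field of formal power series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a Laurent series in several variables, over a field of characteristic zero, which is algebraic, or only $D$-finite, over the ring of formal power series. Its staircase is the sum of its support and the first orthant. We prove that the staircase becomes a finite union of rational polyhedra once a suitable polytope is added to it. This classifies these staircases up to bounded distance, whereas the theorems of Aroca--Rond and Aroca--Decaup--Rond concern their convex hull. We deduce a description of the support along faces of any dimension, a gap theorem valid in interior directions, and an exact exponent of diophantine approximation. We also show that the support of any $D$-finite power series lies at bounded distance from a finite union of rational cones.
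\end{abstract}

\keywords{support of a Laurent series, algebraic series, $D$-finite series, rational polyhedra, gap theorem}

\maketitle

\tableofcontents

\section{Introduction}

This paper determines, up to a bounded error, the shape of the lower boundary of the support of a Laurent series which is algebraic over the field of formal power series. We begin by recalling the setting and what is known.

Let $\K$ be a field of characteristic zero, let $x=(x_1,\dots,x_n)$, and let $\Kx$ be the fraction field of $\K[[x]]$. By a \emph{Laurent series} we mean a formal sum $\xi=\sum_{\alpha\in\Z^n}\xi_\alpha x^\alpha$ whose support $\Supp(\xi)=\{\alpha\mid\xi_\alpha\neq0\}$ lies in a translate of a strongly convex polyhedral cone containing $\Rp$. When $\K$ is algebraically closed, every element algebraic over $\Kx$ can be expanded as such a series after replacing the $x_i$ by roots (see \cite{Mc} and \cite[Theorem 4.5]{AR}). The problem is to know which supports occur.

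Let $\xi$ be a Laurent series algebraic over $\Kx$, not in $\K[[x]]_{x_1\cdots x_n}$. Aroca and Rond proved that some hyperplane contains infinitely many points of $\Supp(\xi)$ and leaves only finitely many on one side \cite[Theorem 5.13]{AR}. From this they derived a gap theorem \cite[Theorem 6.4]{AR}. Aroca, Decaup and Rond \cite{ADR} then proved that
$$\tau(\xi):=\{\omega\in\Rp\mid \alpha\mapsto\omega\cdot\alpha\text{ is bounded below on }\Supp(\xi)\}$$
is a rational cone, so that its dual $\tau(\xi)^\vee$ is the smallest cone containing $\Rp$ and a translate of the support. They also showed that, after adding to $\xi$ a Laurent polynomial and a power series, the support lies in a polyhedron with recession cone $\tau(\xi)^\vee$ and meets each unbounded facet in an infinite set. They left open the case of faces of smaller dimension. For series algebraic over $\K[x]$, the convex hull of the support is studied in \cite{Bu}.

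These results rest on the convex hull of the support, and say nothing about what happens far from its boundary. One cannot hope for a polyhedral description of the support itself, because $\xi$ may be multiplied by an arbitrary power series (Example \ref{ex_sharp}). We study instead the \emph{staircase}
$$\St(\xi):=\Supp(\xi)+\Rp ,$$
which encodes the $\K[[x]]$-module generated by the monomials of $\xi$. It is in general far from convex. For instance, set $v_1=(1,-1,0)$ and $v_2=(1,0,-1)$. The staircase of
\begin{equation}\label{basic}
\frac1{1-x_1/x_2}+\frac{x_1}{1-x_1/x_3}=\sum_{k\geq0}x^{kv_1}+x_1\sum_{k\geq0}x^{kv_2}
\end{equation}
is close to the union of the two cones $\R_{\geq0}^3+\R_{\geq0}v_i$, and this union does not contain $v_1+v_2$.

Our results hold for a class larger than that of algebraic series. Following the terminology of \cite{Li}, we call $\xi$ \emph{$D$-finite over $\K[[x]]$} if, for each $i$, it satisfies a nontrivial linear differential equation in $\partial/\partial x_i$ with coefficients in $\K[[x]]$. We write $A\approx B$ when two subsets of $\R^n$ are at finite Hausdorff distance. The main result is the following.

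\begin{reptheorem}{main}
Let $\xi\neq0$ be a Laurent series which is algebraic over $\Kx$ or, more generally, $D$-finite over $\K[[x]]$. There is a lattice polytope $\Pi$ such that $\St(\xi)+\Pi$ is a finite union of rational polyhedra. In particular $\St(\xi)\approx X(\xi)$ for a unique finite union of rational cones $X(\xi)$.

The sets $X(\xi)$ obtained in this way are exactly the nonempty finite unions $X$ of rational cones which lie in a strongly convex cone and satisfy $X+\Rp=X$.
\end{reptheorem}

The convex hull of $X(\xi)$ is $\tau(\xi)^\vee$. So the rationality theorem of \cite{ADR} is a consequence, and it extends to $D$-finite series. The next statement replaces the infinite set of \cite[Theorem 5.13]{AR} by a description of the support near faces of any dimension.

\begin{reptheorem}{faces}
Let $\xi$ be as above and let $\omega\in\tau(\xi)\cap\Rpp$. For every large enough $k$,
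$$\{\alpha\in\Supp(\xi)\mid\omega\cdot\alpha\leq k\}\approx X(\xi)\cap\omega^\perp,$$
and the convex hull of the right-hand side is the face $\tau(\xi)^\vee\cap\omega^\perp$. Moreover each nonempty layer $\{\alpha\in\Supp(\xi)\mid\omega\cdot\alpha=k\}$ is at finite Hausdorff distance from a finite union of rational cones.
\end{reptheorem}

It is necessary here to look at several layers together: the literal extension of the facet theorem of \cite{ADR} to faces of smaller dimension is false (Example \ref{ex_edge}). We also obtain a gap theorem which applies to some directions in the interior of $\tau(\xi)^\vee$.

\begin{reptheorem}{gap}
Let $\xi$ be as above, and let $v\neq0$ be a minimal element of $X(\xi)$ for the coordinatewise order. There is $C>0$ such that every point of the half-line $\R_{\geq0}v$ is within distance $C$ of $\Supp(\xi)$.
\end{reptheorem}

Example \ref{ex_hidden} gives a set which passes the tests of \cite{AR} and \cite{ADR} but, by this theorem, is not the support of an algebraic series. Finally, for equations with polynomial coefficients the support itself can be described.

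\begin{reptheorem}{poly}
Let $f\neq0$ be a power series, or a Laurent series, which is $D$-finite over $\K[x]$. There is a lattice polytope $\Pi$ such that $\Supp(f)+\Pi$ is a finite union of rational polyhedra. In particular $\Supp(f)$ is at finite Hausdorff distance from a finite union of rational cones.
\end{reptheorem}

For $n=1$ this is the classical fact, used in \cite{AR}, that a $D$-finite series is a polynomial or has bounded gaps. For holonomic hypergeometric terms, decompositions into polyhedral regions go back to Payne \cite{Pa} and Abramov--Petkov\v sek \cite{AP}.

The proof of Theorem \ref{main} does not use the roots of a minimal polynomial. For each preorder on $\Z^n$ we produce a recurrence for the coefficients of $\xi$ whose leading coefficient vanishes only on finitely many parallel rational hyperplanes. With finitely many of these recurrences we show that a suitable polytope which avoids the staircase can be moved freely, as long as it keeps away from these hyperplanes. An induction on the strata of the resulting arrangement ends the proof.

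Several ingredients are borrowed. The recurrences are $b$-function equations in the sense of Bernstein and Kashiwara. We construct them by adapting to power series and preorders the argument of \cite[\S5.1]{SST}, with homogenized standard bases as in \cite{ACG}. That finitely many rational directions govern such equations is Sabbah's discovery, in the analytic setting \cite{Sa1} and for holonomic difference systems \cite{Sa2}. Compactness of the space of orders is already the key to the rationality theorem of \cite{ADR}. Enlarging a convex body by means of one relation for each direction is an idea of Bieri and Strebel \cite{BS}.

Sections \ref{s_poly} and \ref{s_pre} contain preliminaries on polyhedral sets and on preorders. The recurrences are built in Section \ref{s_rec}, and Theorems \ref{main} and \ref{poly} are proved in Section \ref{s_main}. Sections \ref{s_faces} and \ref{s_gap} deal with faces and with gaps. In the last section we compute the exact exponent in the approximation theorem \cite[Theorem 7.4]{AR}.

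\section{Polyhedral sets}\label{s_poly}

We write $\N=\Z_{\geq0}$, we denote by $e^{(1)},\dots,e^{(n)}$ the canonical basis and by $\|\cdot\|$ the Euclidean norm, and we put $|r|=r_1+\dots+r_n$ for $r\in\Rp$. For the standard facts on polyhedra and linear programming we refer to \cite{Sc}.

A \textbf{rational polyhedron} is defined by finitely many non-strict affine inequalities with rational coefficients. A \textbf{polyhedral set} is a finite union of rational polyhedra. Polyhedral sets are stable under finite unions, finite intersections, sums and rational linear maps. A nonempty rational polyhedron $P$ can be written $Q+\rho$, where $Q\subset P$ is a rational polytope and $\rho$ is a rational cone, the \textbf{recession cone} of $P$.

\begin{lemma}\label{asymptotic}
Every nonempty polyhedral set is at finite Hausdorff distance from a finite union of rational cones. If $A\approx X$ and $X$ is a finite union of rational cones, then $X$ is the set of limits of convergent sequences $a_k/t_k$ with $a_k\in A$ and $t_k\to+\infty$.
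\end{lemma}

\begin{proof}
For the first assertion take the union of the recession cones. The set of limits in the second one is the same for $A$ and for $X$. For $X$ it equals $X$, which is closed and stable under positive scalars.
\end{proof}

\begin{lemma}\label{finite}
If $\xi$ is a Laurent series and $B\subset\R^n$ is bounded, then $\Supp(\xi)\cap(B-\Rp)$ is finite.
\end{lemma}

\begin{proof}
Let $\Supp(\xi)\subset\gamma+\sigma$ with $\sigma\supset\Rp$ strongly convex, and let $\omega\in\Int(\sigma^\vee)$. This linear form is bounded above on $B-\Rp$, and its sublevel sets in $\gamma+\sigma$ are bounded.
\end{proof}

\section{Preorders}\label{s_pre}

A \textbf{preorder} is a total, transitive, translation invariant relation $\preceq$ on $\Z^n$. We write $e\prec e'$ when $e'\preceq e$ fails. The \textbf{kernel} of $\preceq$ is the subgroup $\Lambda=\{e\mid 0\preceq e\preceq0\}$. The preorder is \textbf{strictly positive} if $e^{(i)}\succ0$ for all $i$. A vector $\omega\in\R^n$ defines the preorder $\leq_\omega$, which compares the numbers $\omega\cdot e$.

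\begin{lemma}\label{realize}
Given a preorder $\preceq$ and a finite set $F\subset\Z^n$, there is $\omega\in\R^n$ such that each $e\in F$ has the same sign for $\leq_\omega$ as for $\preceq$.
\end{lemma}

\begin{proof}
Changing signs, we may assume $e\succeq0$ for all $e\in F$. If there is no such $\omega$, Motzkin's transposition theorem gives a relation $\sum_{e\in F}a_ee=0$ with integer coefficients, where the $a_e$ with $e\succ0$ are nonnegative and not all zero. But such a sum is $\succ0$.
\end{proof}

Set $R=\K[[x]]$, with maximal ideal $\m$. Let $D=R\langle\partial_1,\dots,\partial_n\rangle$ be the ring of differential operators, $D_N$ the free $R$-module of operators of order at most $N$, and $A=\K[x]\langle\partial_1,\dots,\partial_n\rangle$ the Weyl algebra. The monomial $x^\alpha\partial^\beta$ has \textbf{degree} $|\alpha|+|\beta|$ and \textbf{shift} $\alpha-\beta$. Let $B_N\subset A$ be spanned by the monomials of degree at most $N$.

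Grouping the monomials by shift, we write any $P\in D$ as $\sum_eP_e$. Here $P_e\in A$, and $P_e(x^m)=p_e(m)x^{m+e}$ for a polynomial $p_e$. The shifts occurring in $P$ lie in a translate of $\N^n$. By Dickson's Lemma finitely many of them are minimal for the coordinatewise order, and every other one lies above one of these. We call them the \textbf{corners} of $P$.

Let $\preceq$ be strictly positive and $P\neq0$. The $\preceq$-smallest shifts of $P$ are corners. The sum of the corresponding $P_e$ is the \textbf{initial form} $\In_\preceq(P)\in A$.

We order the monomials totally: first by increasing shift for $\preceq$, then by \emph{decreasing} degree, then lexicographically in $(\alpha,\beta)$. The first monomial of $P$ is denoted by $\lm_\preceq(P)$. It is a monomial of largest degree of $\In_\preceq(P)$. Commuting $x_i$ with $\partial_i$ keeps the shift and produces only terms of smaller degree. Hence
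\begin{equation}\label{mult}
\lm_\preceq(P)=x^\alpha\partial^\beta\ \Longrightarrow\ \lm_\preceq(x^{\alpha'}\partial^{\beta'}P)=x^{\alpha+\alpha'}\partial^{\beta+\beta'}.
\end{equation}

For a left ideal $I\subset D$, let $\In_\preceq(I)$ be the $\K$-span of the initial forms of its nonzero elements. It is a left ideal of $A$, graded by the class of the shift in $\Z^n/\Lambda$. Each of its nonzero homogeneous elements is the initial form of an element of $I$.

\begin{proposition}\label{count}
Let $I\subset D$ be a left ideal, $\preceq$ a strictly positive preorder, $J=\In_\preceq(I)$ and $I_N=I\cap D_N$. There is an integer $C$ such that, for all $N\geq1$,
$$\dim_\K B_N/(J\cap B_N)\leq\dim_\K D_N/(I_N+\m^{CN}D_N).$$
\end{proposition}

\begin{proof}
Call a monomial of $D_N$ \emph{$N$-standard} if it is not $\lm_\preceq(P)$ for any nonzero $P\in I_N$. Let $\Sigma_N$ be the set of $N$-standard monomials of degree at most $N$.

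A monomial of $B_N$ outside $\Sigma_N$ is the first monomial of some $\In_\preceq(P)$ with $P\in I$, and this initial form lies in $J\cap B_N$. So the monomial is congruent modulo $J\cap B_N$ to a combination of later monomials of $B_N$. Thus $\Sigma_N$ spans $B_N/(J\cap B_N)$. It remains to find $C$ such that $\Sigma_N$ is linearly independent modulo $I_N+\m^{CN}D_N$.

Let $E$ be the set of $(\alpha,\beta,h)\in\N^{2n+1}$ such that $x^\alpha\partial^\beta$ is not $(|\beta|+h)$-standard. By \eqref{mult}, $E+\N^{2n+1}=E$. So $E$ is generated by finitely many triples $(\alpha_j,\beta_j,h_j)$. Choose $P_j\in I_{|\beta_j|+h_j}$ with $\lm_\preceq(P_j)=x^{\alpha_j}\partial^{\beta_j}$. Apply Lemma \ref{realize} to the $e^{(i)}$ and to the differences of corners of each $P_j$. We get $\omega\in\Rpp$ such that each $P_j$ has the same initial form, hence the same first monomial, for $\leq_\omega$ and for $\preceq$. By \eqref{mult} for $\leq_\omega$, every monomial of $D_N$ which is not $N$-standard is $\lm_{\leq_\omega}$ of an element $x^{\alpha'}\partial^{\beta'}P_j$ of $I_N$.

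Call $\omega\cdot(\alpha-\beta)$ the weight of $x^\alpha\partial^\beta$, and fix $C$ with $C\min\omega_i>2\max\omega_i$. The monomials of $\Sigma_N$ have weight at most $w:=N\max\omega_i$, and those of $\m^{CN}D_N$ have weight greater than $w$. Suppose that $Q-S\in I_N$, with $Q$ in the span of $\Sigma_N$ and $S\in\m^{CN}D_N$.

Only finitely many monomials of $D_N$ have weight below a given bound. We run through the monomials of $D_N$ in the order attached to $\leq_\omega$. Whenever one of them occurs in $S$ and is not $N$-standard, we cancel it by subtracting an element of $I_N$ that begins with it. The process converges $\m$-adically, and $I_N$ is closed in $D_N$ by Krull's theorem. So $S$ is congruent modulo $I_N$ to an operator $S'$ whose monomials are $N$-standard and of weight greater than $w$.

Now $Q-S'\in I_N$ has only $N$-standard monomials, so it is zero. As $Q$ and $S'$ have no monomial in common, $Q=0$.
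\end{proof}

\section{Recurrences for $D$-finite series}\label{s_rec}

The Laurent series with support in some translate of a given strongly convex cone $\sigma\supset\Rp$ form a domain, which contains $R$ and is stable under the $\partial_i$. Such a series $\xi$ is $D$-finite over $R$ if and only if its derivatives of all orders span a finite dimensional $\Kx$-subspace of the fraction field of this domain. If $\xi$ is algebraic, then $\Kx(\xi)$ is a finite extension stable under the $\partial_i$, so $\xi$ is $D$-finite. We define $D$-finiteness over $\K[x]$ in the same way; it has the same characterization with $\K(x)$ in place of $\Kx$.

A finitely generated $D$-module $M$ is \textbf{holonomic} if, for a good filtration, $\gr M$ has Krull dimension at most $n$ over $\gr D=R[\zeta_1,\dots,\zeta_n]$. Right modules are turned into left modules by the anti-automorphism which fixes $R$ and sends $\partial_i$ to $-\partial_i$. We use the following results from \cite{Bj}.
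\begin{enumerate}
\item[(B1)] Submodules and quotients of holonomic $D$-modules are holonomic. If $M$ is a finitely generated $D$-module, then $\Ext^n_D(M,D)$ is holonomic \cite[Chapters 2 and 3]{Bj}.
\item[(B2)] If $M$ is holonomic and $0\neq g\in R$, then $M[1/g]$ is holonomic \cite[Chapter 3, \S4]{Bj}; see also \cite[2.2]{Ly}.
\item[(B3)] (Bernstein's inequality.) If $z\neq0$ generates a module over the $n$-th Weyl algebra over a field of characteristic zero, there is $c>0$ such that $\dim B_Nz\geq cN^n$ for large $N$ \cite[Chapter 1]{Bj}.
\end{enumerate}

The next lemma is known to specialists. The argument is that of Kashiwara \cite{Ka}; see also \cite{MN}.

\begin{lemma}\label{holonomic}
If $\xi$ is $D$-finite over $R$, then $D\xi$ is holonomic.
\end{lemma}

\begin{proof}
Let $V$ be the $\Kx$-span of the derivatives of $\xi$. It is a module over $\mathcal D=\Kx\langle\partial_1,\dots,\partial_n\rangle$, the localization of $D$ at $R\setminus\{0\}$. So is the dual space $V^*$, with the dual connection. Let $M\subset V^*$ be the $D$-module generated by a basis, so that $\mathcal D\otimes_DM=V^*$. Since $D$ is Noetherian and localization is flat,
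$$\Ext^n_D(M,D)\otimes_D\mathcal D\simeq\Ext^n_{\mathcal D}(V^*,\mathcal D).$$
The Spencer (Koszul) resolution of the connection $V^*$ identifies the right-hand side, viewed as a left module, with the dual connection $V^{**}=V$. By (B1), the image $M_0$ of $\Ext^n_D(M,D)$ in $V$ is holonomic, and it spans $V$ over $\Kx$. Hence $\xi\in M_0[1/g]$ for some $g\neq0$, and we conclude by (B2) and (B1).
\end{proof}

For the rest of this section, $\xi\neq0$ is $D$-finite over $R$ and $I\subset D$ is its annihilator.

\begin{lemma}\label{growth}
Let $\preceq$ be strictly positive and $J=\In_\preceq(I)$. Then $\dim_\K B_N/(J\cap B_N)=O(N^n)$.
\end{lemma}

\begin{proof}
Put $M_N=D_N\xi\simeq D_N/I_N$ and $G=\bigoplus_jG_j$ with $G_j=M_j/M_{j-1}$. By Lemma \ref{holonomic}, $G$ is a quotient of $R[\zeta]$ of dimension at most $n$. Let $\mathfrak n=(\m,\zeta)$. For $j\leq N$, the part of degree $j$ of $\mathfrak n^{N+k}G$ is contained in $\m^kG_j$. Therefore
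$$\dim_\K M_N/\m^kM_N\leq\sum_{j\leq N}\dim_\K G_j/\m^kG_j\leq\dim_\K G/\mathfrak n^{N+k}G=O((N+k)^n)$$
by the Hilbert--Samuel theorem. Take $k=CN$ and apply Proposition \ref{count}.
\end{proof}

\begin{definition}
A \textbf{rule} for $\xi$ is a triple $(L,F,c)$, with $L\in\Z^n\setminus\{0\}$, $F\subset\Z^n$ finite (possibly empty) and $c\in\N$, such that
$$m\in\Supp(\xi),\quad|L\cdot m|>c\quad\Longrightarrow\quad m-f\in\St(\xi)\ \text{ for some }f\in F.$$
\end{definition}

\begin{proposition}\label{rules}
Let $\preceq$ be a strictly positive preorder, and let $L\in\Z^n\setminus\{0\}$ be orthogonal to its kernel. There is a rule $(L,F,c)$ for $\xi$ such that $f\succ0$ for all $f\in F$.
\end{proposition}

\begin{proof}
Let $J=\In_\preceq(I)$ and $s=\sum_iL_ix_i\partial_i$. If $Q\in A$ has all its shifts in $e+\Lambda$, then $Qs=(s-L\cdot e)Q$. Hence $Js\subset J$, and $A/J$ is a module over $A[t]$, with $t$ acting as right multiplication by $s$.

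We claim that $b(s)\in J$ for some nonzero $b\in\K[t]$. Otherwise the class of $1$ is a nonzero generator of $(A/J)\otimes_{\K[t]}\K(t)$ over the Weyl algebra over $\K(t)$. By (B3) there are at least $c_0N^n$ elements $Q_j\in B_N$ whose images are linearly independent over $\K(t)$, where $c_0>0$ and $N$ is large. The operators $Q_js^k$, for $0\leq k\leq N$, lie in $B_{3N}$ and are linearly independent over $\K$ modulo $J$. There are at least $c_0N^{n+1}$ of them, in contradiction with Lemma \ref{growth}.

Since $b(s)$ has shift $0$, it is the initial form of an operator $P=b(s)+\sum_{e\succ0}P_e$ of $I$. The coefficient of $x^m$ in $P\xi=0$ reads
$$b(L\cdot m)\,\xi_m+\sum_{e\succ0}p_e(m-e)\,\xi_{m-e}=0,$$
the sum being finite by Lemma \ref{finite}. Let $c$ bound the absolute values of the integer roots of $b$, and let $F$ be the set of corners of $P-b(s)$. If $\xi_m\neq0$ and $|L\cdot m|>c$, then $m-e\in\Supp(\xi)$ for some shift $e$ of $P-b(s)$. We have $e\in f+\N^n$ for some $f\in F$, so $m-f\in\St(\xi)$.
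\end{proof}

\section{The staircase}\label{s_main}

We keep a nonzero series $\xi$ which is $D$-finite over $R$. We first select, for a given direction $u$, finitely many rules whose hyperplanes are transverse to $u$. Condition ii) below is what will allow us to deal with the unbounded set $\Rp$.

\begin{lemma}\label{compact}
Let $u\in\Z^n\setminus\{0\}$. There exist $\delta>0$ and a finite set $\mathcal R$ of rules, all with $L\cdot u\neq0$, having the following property. For every $\omega\in\Rpp$ with $\omega\cdot u=1$, some $(L,F,c)\in\mathcal R$ satisfies
\begin{itemize}
\item[i)] $\omega\cdot f>0$ for all $f\in F$;
\item[ii)] $L_i=0$ for every $i$ such that $\omega_i<\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
The set of rules with $L\cdot u\neq0$ is at most countable. Write it as an increasing union of finite sets $\mathcal R_k$. If the lemma is false, there is for each $k$ a vector $\omega^{(k)}\in\Rpp$, with $\omega^{(k)}\cdot u=1$, for which no rule of $\mathcal R_k$ satisfies i) and ii) with $\delta=1/k$. By a diagonal extraction we may assume that, for every $e\in\Z^n$, the sequence $\omega^{(k)}\cdot e$ has eventually constant sign and has a limit in $[-\infty,+\infty]$.

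Declare $e\preceq e'$ if $\omega^{(k)}\cdot e\leq\omega^{(k)}\cdot e'$ for all large $k$. This is a strictly positive preorder. Its kernel is contained in the $\Q$-vector space
$$H=\{e\in\Q^n\mid\omega^{(k)}\cdot e\to0\},$$
and $u\notin H$. Choose $L\in\Z^n$ orthogonal to $H$ with $L\cdot u\neq0$, and let $(L,F,c)$ be the rule given by Proposition \ref{rules}.

For large $k$ this rule belongs to $\mathcal R_k$ and satisfies i) for $\omega^{(k)}$. If $L_i\neq0$, then $e^{(i)}\notin H$, so $\omega_i^{(k)}$ has a limit in $(0,+\infty]$ and exceeds $1/k$ for large $k$. So ii) holds too, a contradiction.
\end{proof}

\begin{proposition}\label{slide}
Let $u\in\Z^n\setminus\{0\}$. There exist a lattice polytope $Z_u$, a finite set $\mathcal L_u\subset\Z^n\setminus u^\perp$ and a constant $c_u$ with the following property. Let $p\in\R^n$ satisfy $|L\cdot p|>c_u$ for all $L\in\mathcal L_u$. If $p+Z_u$ is disjoint from $\St(\xi)$, then so is $p+tu+Z_u$ for every $t\in[0,1]$.
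\end{proposition}

\begin{proof}
Take $\mathcal R$ and $\delta$ from Lemma \ref{compact}. Let $\mathcal L_u$ be the set of vectors $L$, and $\Phi$ the union of the sets $F$, that occur in $\mathcal R$. Let $Z_u=\sum_{f\in\Phi}[0,f]$ be the sum of the segments joining $0$ to the elements of $\Phi$. Choose $c_u$ such that
$$c_u\geq c+2|L\cdot u|+\max_{z\in Z_u}|L\cdot z|\qquad\text{for all }(L,F,c)\in\mathcal R.$$

Suppose that the conclusion fails for $p$. Let $T$ be the set of tuples
$$(m,t,\lambda,r)\in\Supp(\xi)\times[0,2]\times[0,1]^\Phi\times\Rp$$
such that
\begin{equation}\label{contact}
m+r=p+tu+\sum_{f\in\Phi}\lambda_ff.
\end{equation}
By Lemma \ref{finite} only finitely many $m$ occur, so $T$ is compact. It contains a tuple with $t\leq1$, and none with $t=0$. Fix $\varepsilon\in(0,\delta)$ such that $\varepsilon|r|<1$ on $T$. Among the tuples of $T$ which minimize
$$\varphi=t-\varepsilon|r|,$$
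choose one for which $\sum_f\lambda_f$ is minimal. It has $\varphi\leq1$, hence $0<t<2$.

Keep this $m$ fixed, and consider the linear program of minimizing $\varphi$ on $\R\times[0,1]^\Phi\times\Rp$ subject to \eqref{contact}. Since $0<t<2$, our point $(t,\lambda,r)$ is a local minimum, hence a global one. By linear programming duality there is a multiplier $\omega\in\R^n$ such that $(t,\lambda,r)$ minimizes
$$t(1-\omega\cdot u)-\sum_f\lambda_f\,(\omega\cdot f)+\sum_ir_i(\omega_i-\varepsilon)$$
on the whole of $\R\times[0,1]^\Phi\times\Rp$. This means that
\begin{itemize}
\item[a)] $\omega\cdot u=1$;
\item[b)] $\omega_i\geq\varepsilon$ for all $i$, with equality if $r_i>0$;
\item[c)] $\lambda_f=1$ whenever $\omega\cdot f>0$.
\end{itemize}

By a) and b), Lemma \ref{compact} applies to $\omega$ and gives a rule $(L,F,c)\in\mathcal R$. If $r_i>0$, then $\omega_i=\varepsilon<\delta$, so $L_i=0$. Thus $L\cdot r=0$, and \eqref{contact} yields
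$$|L\cdot m|\geq|L\cdot p|-2|L\cdot u|-\max_{z\in Z_u}|L\cdot z|>c.$$
The rule now provides $f\in F$, $m'\in\Supp(\xi)$ and $r'\in\Rp$ with $m-f=m'+r'$. As $\omega\cdot f>0$, we have $\lambda_f=1$ by c). Let $\lambda'$ be obtained from $\lambda$ by replacing $\lambda_f$ with $0$. Then $(m',t,\lambda',r+r')$ belongs to $T$. For this tuple $\varphi$ is not larger, and the sum of the coordinates of $\lambda'$ is smaller than that of $\lambda$. This contradicts our choice.
\end{proof}

\begin{theorem}\label{main}
Let $\xi\neq0$ be a Laurent series which is algebraic over $\Kx$ or, more generally, $D$-finite over $\K[[x]]$. There is a lattice polytope $\Pi$ such that $\St(\xi)+\Pi$ is a finite union of rational polyhedra. In particular $\St(\xi)\approx X(\xi)$ for a unique finite union of rational cones $X(\xi)$.

The sets $X(\xi)$ obtained in this way are exactly the nonempty finite unions $X$ of rational cones which lie in a strongly convex cone and satisfy $X+\Rp=X$. Each of them comes from the expansion of a rational function.
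\end{theorem}

\begin{proof}
\emph{Choice of the polytope.} For each nonzero rational subspace $W\subset\R^n$ choose a basis of integer vectors. Let $U_W$ consist of these vectors and their opposites, and put $\mathcal L_W=\bigcup_{u\in U_W}\mathcal L_u$. For $L\in\mathcal L_W$, the space $W\cap L^\perp$ is a hyperplane of $W$.

Let $\mathcal W$ be the smallest family of subspaces which contains $\R^n$ and which, with any $W\neq0$, contains all the $W\cap L^\perp$ for $L\in\mathcal L_W$. It is finite, because the dimension drops at each step. Let $Z$ be the sum of the $Z_u$ for $u\in U_W$ and $0\neq W\in\mathcal W$. Set $\Pi=-Z$ and
$$Y=\St(\xi)+\Pi=\{p\in\R^n\mid(p+Z)\cap\St(\xi)\neq\emptyset\}.$$

\emph{Invariance of $Y$.} We claim that there is an integer $c>0$ with the following property for all $0\neq W\in\mathcal W$.
\begin{itemize}
\item[$(*)$] If $q-p\in W$, and $|L\cdot y|\geq c$ for all $y\in[p,q]$ and all $L\in\mathcal L_W$, then $p\in Y$ if and only if $q\in Y$.
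\end{itemize}
For $u\in U_W$ write $Z=Z_u+Z'$, and apply Proposition \ref{slide} to all the points $y+z'$ with $z'\in Z'$. We obtain a constant $c'$ such that $y\notin Y$ implies $y+tu\notin Y$ for $t\in[0,1]$, provided $|L\cdot y|>c'$ for all $L\in\mathcal L_W$.

Now $p$ can be joined to $q$ by a sequence of steps $tu$, with $t\in[0,1]$ and $u\in U_W$, which stays within distance $1$ of $[p,q]$. So if $c>c'+\|L\|$ for all $L\in\mathcal L_W$, then $p\notin Y$ implies $q\notin Y$. Exchanging $p$ and $q$ gives $(*)$.

\emph{Induction.} We show, by induction on the dimension of $W\in\mathcal W$, that $Y\cap(W+B)$ is polyhedral for every rational polytope $B$. The case $W=\R^n$ is the first assertion of the theorem.

By Lemma \ref{finite}, only finitely many of the rational polyhedra $m+\Rp+\Pi$, with $m\in\Supp(\xi)$, meet $B$. So $Y\cap B$ is polyhedral, which settles the case $W=0$.

Let $W\neq0$. The polyhedron $W+B$ is covered by finitely many rational polyhedra of the two following kinds:
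\begin{align*}
P&=(W+B)\cap\{p\mid|L\cdot p|\leq c\}&&\text{with }L\in\mathcal L_W,\\
P&=(W+B)\cap\{p\mid\epsilon_L\,L\cdot p\geq c\ \text{ for all }L\in\mathcal L_W\}&&\text{with }\epsilon_L\in\{-1,1\}.
\end{align*}
A polyhedron of the first kind is contained in $(W\cap L^\perp)+B'$ for some rational polytope $B'$. So $Y\cap P$ is polyhedral by the induction hypothesis.

Let $P$ be nonempty and of the second kind. Its recession cone lies in $W$, so $P\subset Q+W$ for a rational polytope $Q\subset P$. Since $P$ is convex, $(*)$ gives
$$Y\cap P=P\cap\big((Y\cap Q)+W\big).$$
We have seen that $Y\cap Q$ is polyhedral, hence so is $Y\cap P$. This completes the induction.

\emph{The set $X(\xi)$.} We have $\St(\xi)\approx Y$, so the existence and uniqueness of $X(\xi)$ follow from Lemma \ref{asymptotic}. Its description as a set of limits shows that $X(\xi)+\Rp=X(\xi)$, and that $X(\xi)\subset\sigma$ whenever $\Supp(\xi)\subset\gamma+\sigma$ with $\sigma\supset\Rp$ a polyhedral cone.

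Conversely, let $X=\bigcup_j\sigma_j$ be as in the statement, and let $V_j\subset\Z^n\setminus\{0\}$ be a finite set generating the cone $\sigma_j$. Expand
$$\xi=\sum_j\prod_{v\in V_j}\frac1{1-x^v}$$
by geometric series. As $\K$ has characteristic zero there is no cancellation, and $\Supp(\xi)$ is the union of the monoids generated by the $V_j$. So $\Supp(\xi)\approx X$ and $\St(\xi)\approx X+\Rp=X$.
\end{proof}

\begin{theorem}\label{poly}
Let $f\neq0$ be a power series, or a Laurent series, which is $D$-finite over $\K[x]$. There is a lattice polytope $\Pi$ such that $\Supp(f)+\Pi$ is a finite union of rational polyhedra. In particular $\Supp(f)$ is at finite Hausdorff distance from a finite union of rational cones.
\end{theorem}

\begin{proof}
Introduce $n+1$ variables $y_i$ and set $\xi=f(y_1/y_{n+1},\dots,y_n/y_{n+1})$. Then $\Supp(\xi)=\iota(\Supp(f))$, where $\iota(\alpha)=(\alpha,-\sum_i\alpha_i)$. Let $\ell$ be the sum of the coordinates on $\R^{n+1}$. It vanishes on the image of $\iota$ and is positive on $\R_{\geq0}^{n+1}\setminus\{0\}$. So $\iota(\sigma)+\R_{\geq0}^{n+1}$ is strongly convex when $\sigma$ is, and $\xi$ is a Laurent series.

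The operator $y_i\,\partial/\partial y_i$ acts as $x_i\partial_i$ for $i\leq n$, and as $-\sum_jx_j\partial_j$ for $i=n+1$. Hence $\xi$ is $D$-finite over $\K[y]$, and a fortiori over $\K[[y]]$.

Let $\Pi_0$ be the polytope given by Theorem \ref{main} for $\xi$, and let $\Pi_1$ be its face on which $\ell$ takes its minimum $h$. Then
$$(\St(\xi)+\Pi_0)\cap\{\ell=h\}=\iota(\Supp(f))+\Pi_1$$
is polyhedral. It remains to forget the last coordinate.
\end{proof}

\begin{example}\label{ex_sharp}
We show that several features of Theorem \ref{main} cannot be removed.

\begin{itemize}
\item[i)] The staircase cannot be replaced by the support, even outside the first orthant. The series $\big(\sum_{k\geq1}x_1^{k!}\big)/(1-x_1/x_2)$ belongs to $\Kx$, and its support is the union of the sets $(k!,0)+\N(1,-1)$. The image of this support under $\alpha_1+\alpha_2$ is not at finite distance from a cone of $\R$.

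\item[ii)] The polytope $\Pi$ is needed. The staircase of $1/(1-x_1/x_2)$ has infinitely many vertices. In Theorem \ref{poly}, the series $\sum_{\alpha\in\N^n}q(\alpha)x^\alpha$ is rational for every polynomial $q$ with integer coefficients, and the points missing from its support are the solutions of an arbitrary diophantine equation.

\item[iii)] In characteristic $p$, the series $\sum_k(x_1/x_2)^{p^k}$ considered in \cite{AR} is algebraic. In characteristic zero, the theta series $\sum_k(x_1/x_2)^{k^2}$ satisfies nonlinear algebraic differential equations, by Jacobi's theorem. Both staircases have steps of unbounded size, and neither is at finite distance from a finite union of cones.
\end{itemize}
\end{example}

\section{The faces of the minimal cone}\label{s_faces}

From now on $\xi\neq0$ is $D$-finite over $\K[[x]]$. We write $X=X(\xi)=\bigcup_j\sigma_j$ with $\sigma_j$ rational cones, and $\tau=\tau(\xi)$. We fix $d$ larger than the Hausdorff distance between $\St(\xi)$ and $X$.

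\begin{corollary}\label{cone}
The cone $\tau$ is rational and full dimensional, $\tau^\vee=\Conv(X)$, and $\Supp(\xi)\subset\gamma+\tau^\vee$ for some $\gamma\in\Z^n$. For $\omega\in\tau$, the form $\omega\cdot\alpha$ takes on $\Supp(\xi)$ only finitely many values below any given bound.
\end{corollary}

\begin{proof}
A vector $\omega\in\Rp$ is bounded below on $\Supp(\xi)$ if and only if it is so on $\St(\xi)$, that is, if and only if it is nonnegative on $X$. As $X\supset\Rp$, the cone $\tau$ is the dual of the strongly convex rational cone $\Conv(X)=\sum_j\sigma_j$.

Choose $\gamma$ such that $\gamma+\tau^\vee$ contains the ball of radius $d$ centered at $0$. Then it contains $\St(\xi)$. The last assertion holds because the monoid $\tau^\vee\cap\Z^n$ is finitely generated and $\omega$ is nonnegative on it.
\end{proof}

\begin{theorem}\label{faces}
Let $\omega\in\tau\cap\Rpp$.
\begin{itemize}
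\item[i)] For every $k\geq d\|\omega\|$ we have $\{\alpha\in\Supp(\xi)\mid\omega\cdot\alpha\leq k\}\approx X\cap\omega^\perp$. Moreover $\Conv(X\cap\omega^\perp)=\tau^\vee\cap\omega^\perp$.
\item[ii)] Each nonempty layer $\{\alpha\in\Supp(\xi)\mid\omega\cdot\alpha=k\}$ is at finite Hausdorff distance from a finite union of rational cones.
\end{itemize}
\end{theorem}

\begin{proof}
i) Let $\alpha\in\Supp(\xi)$ with $\omega\cdot\alpha\leq k$. It is within distance $d$ of a point $y$ of some $\sigma_j$, and $\omega\cdot y\leq k+d\|\omega\|$. Write $y$ as a nonnegative combination of fixed generators $v$ of $\sigma_j$. All of them satisfy $\omega\cdot v\geq0$, and the coefficients of those with $\omega\cdot v>0$ are bounded. Dropping these terms shows that $\alpha$ is at bounded distance from $X\cap\omega^\perp$.

Conversely, let $y\in X\cap\omega^\perp$. There are $\alpha\in\Supp(\xi)$ and $r\in\Rp$ with $\|\alpha+r-y\|\leq d$. Then $\omega\cdot\alpha+\omega\cdot r\leq d\|\omega\|$, so $\omega\cdot\alpha\leq k$. Also $\omega\cdot\alpha\geq-d\|\omega\|$, so $\omega\cdot r\leq2d\|\omega\|$. Since $\omega\in\Rpp$, this bounds $r$, and therefore $\|\alpha-y\|$.

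Finally, a sum of vectors of $X$ lies in $\omega^\perp$ only if each term does. This gives the convex hull.

ii) By Corollary \ref{cone} we can list the nonzero $\omega$-homogeneous components $\eta_1,\eta_2,\dots$ of $\xi$ by increasing weight. By Theorem \ref{poly}, it suffices to show by induction on $l$ that $\eta_l$ is $D$-finite over $\K[x]$.

Fix $i$ and a nonzero $Q\in R\langle\partial_i\rangle$ with $Q\xi=0$. Since $\omega\in\Rpp$, the $\omega$-homogeneous components of $Q$ lie in $\K[x]\langle\partial_i\rangle$. Let $Q_0$ be the lowest nonzero one. Taking the appropriate component of $Q\xi=0$, we find
$$Q_0\eta_l\in A\eta_1+\dots+A\eta_{l-1}.$$
The elements of the right-hand side are $D$-finite over $\K[x]$. So $Q_0\eta_l$, and hence $\eta_l$, is annihilated by a nonzero operator of $\K[x]\langle\partial_i\rangle$.
\end{proof}

\begin{remark}\label{recover}
Every face of $\tau^\vee$ which meets $\Rp$ only at the origin has the form $\tau^\vee\cap\omega^\perp$ with $\omega\in\tau\cap\Rpp$. So Theorem \ref{faces} covers all such faces.

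It also contains \cite[Theorem 5.13]{AR}. Assume $\xi\notin\K[[x]]_{x_1\cdots x_n}$. Then $\tau\neq\Rp$ by Corollary \ref{cone}, so the boundary of $\tau$ meets $\Rpp$. The vectors $\omega$ of this intersection are exactly those considered in \cite{AR}, by Lemmas 5.8 and 5.11 of that paper. For them $X\cap\omega^\perp\neq\{0\}$. By i) and Corollary \ref{cone} some layer is infinite, and the layers below the first infinite one form a Laurent polynomial.
\end{remark}

The facet theorem of \cite{ADR} provides, for $\xi$ algebraic, a finite set $C\subset\Z^n$, a Laurent polynomial $p$ and $g\in\K[[x]]$ such that $\Supp(\xi+p+g)$ lies in $C+\tau^\vee$ and has infinitely many points on each unbounded facet of $\Conv(C+\tau^\vee)$. Its authors ask whether this extends to faces of smaller dimension. The answer is negative.

\begin{example}\label{ex_edge}
Let $\xi$ be the series \eqref{basic} and $\omega=(1,1,1)$. The cone $\tau^\vee$ is generated by $\R_{\geq0}^3$, $v_1$ and $v_2$, and its face $\tau^\vee\cap\omega^\perp$ is generated by $v_1$ and $v_2$. Let $C$, $p$, $g$ be any data as above. The minimum $h$ of $\omega$ on $\Conv(C+\tau^\vee)$ is attained on an unbounded facet, whose recession cone is generated by $v_1$ and $v_2$.

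The support of $\xi+p+g$ has finitely many points of negative weight. Its points of weight $0$ form a set that differs from $\N v_1$ by a finite set. Hence $h=0$. The facet has an unbounded edge parallel to $v_2$, and this edge meets the line $\R v_1$ at most once. So it contains only finitely many points of the support.
\end{example}

\section{Gap theorem}\label{s_gap}

A vector $v\in X$ is \textbf{minimal} if $(v-\Rp)\cap X=\{v\}$.

\begin{theorem}\label{gap}
Let $v\neq0$ be a minimal element of $X(\xi)$. There is $C>0$ such that every point of the half-line $\R_{\geq0}v$ is within distance $C$ of $\Supp(\xi)$.
\end{theorem}

\begin{proof}
For $w$ in the polyhedral cone $\sigma_j+\Rp$ set
$$\psi_j(w)=\max\{|r|\ :\ r\in\Rp,\ w-r\in\sigma_j\}.$$
This is finite, because $\sigma_j+\Rp$ is strongly convex. By linear programming duality $\psi_j$ is the minimum of finitely many linear forms on this cone. Hence it is Lipschitz.

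Let $t\geq0$. Choose $\alpha\in\Supp(\xi)$ and $r\in\Rp$ with $\|\alpha+r-tv\|\leq d$, and then $j$ and $y\in\sigma_j$ with $\|y-\alpha\|\leq d$. It suffices to bound $|r|$ independently of $t$. The point $w=y+r$ lies in $\sigma_j+\Rp$, and it satisfies $\|w-tv\|\leq2d$ and $|r|\leq\psi_j(w)$.

If $v\in\sigma_j+\Rp$, then $\psi_j(tv)=0$ by minimality, so $\psi_j(w)$ is bounded. Otherwise the distance from $tv$ to $\sigma_j+\Rp$ is a fixed positive multiple of $t$. Then $t$ is bounded, and so are $w$ and $\psi_j(w)$.
\end{proof}

\begin{remark}
If $\omega'\in\tau\cap\Rpp$, every element of $X\cap\omega'^\perp$ is minimal. So by Remark \ref{recover} a minimal $v\neq0$ exists as soon as $\xi\notin\K[[x]]_{x_1\cdots x_n}$. For $\omega\in\Int(\tau)$ we have $\omega\cdot v>0$, and Theorem \ref{gap} shows that consecutive values of $\omega\cdot\alpha$ on $\Supp(\xi)$ have bounded differences. This is \cite[Theorem 6.4]{AR}, now for $D$-finite series.
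\end{remark}

\begin{example}\label{ex_hidden}
Let $v_1$, $v_2$ be as in \eqref{basic}, let $v_3=(3,-1,-1)$, and set
$$S=\N v_1\cup\N v_2\cup\{k^2v_3\mid k\in\N\}.$$
For a series with support $S$, the cone $\tau$ is generated by $(1,0,0)$, $(1,1,0)$, $(1,0,1)$ and $(1,1,1)$, and $v_3$ is in the interior of $\tau^\vee$. Because of the half-lines $\N v_1$ and $\N v_2$, such a series satisfies the conclusions of all the theorems of \cite{AR} and \cite{ADR} recalled in the introduction.

Nevertheless it is not algebraic, nor $D$-finite, over $\Kx$, whatever its coefficients. Otherwise, by Lemma \ref{asymptotic}, $X$ would be the union of the three cones $\R_{\geq0}^3+\R_{\geq0}v_i$. The first two cones contain no vector whose last two coordinates are both negative, and $v_3$ has coordinates of both signs. So $v_3$ would be minimal. But $\R_{\geq0}v_3$ contains points arbitrarily far from $S$, contrary to Theorem \ref{gap}.
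\end{example}

\section{Diophantine approximation}

Assume $\xi\notin\K[[x]]_{x_1\cdots x_n}$ and let $\omega\in\Int(\tau)$. Write $\nu_\omega(\eta)$ for the minimum of $\omega\cdot\alpha$ on the support of a series $\eta$. The quality of the approximation of $\xi$ with denominator $x^\beta$, for $\beta\in\N^n$, is measured by
$$\mu(\beta):=\sup_{g\in\K[[x]]}\nu_\omega\Big(\xi-\frac g{x^\beta}\Big)=\min\{\omega\cdot\alpha\mid\alpha\in\Supp(\xi),\ \alpha+\beta\notin\N^n\}.$$
For algebraic $\xi$, \cite[Theorem 7.4]{AR} gives one vector $\omega$ for which $\mu(\beta)\leq\omega\cdot\beta+O(1)$. We determine $\mu$ for every $\omega$.

Let $\mathcal I$ be the set of indices $i$ such that some $v\in X$ has $v_i<0$. It is nonempty, since $X\neq\Rp$. For $i\in\mathcal I$ put
$$\kappa_i=\min\{\omega\cdot v\mid v\in X,\ v_i=-1\}>0.$$

\begin{theorem}\label{dioph}
There is a constant $b$ such that
$$\min_{i\in\mathcal I}\kappa_i\beta_i-b\ \leq\ \mu(\beta)\ \leq\ \min_{i\in\mathcal I}\kappa_i\beta_i+b .$$
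The upper bound holds for all $\beta\in\N^n$, and the lower bound holds when $\beta_j\geq d$ for all $j\notin\mathcal I$. Consequently the least $a$ such that $\mu(\beta)-a\,\omega\cdot\beta$ is bounded above on $\N^n$ is
$$a(\omega)=\Big(\sum_{i\in\mathcal I}\frac{\omega_i}{\kappa_i}\Big)^{-1}.$$
It tends to $0$ when $\omega$ tends to a point of the boundary of $\tau$ lying in $\Rpp$.
\end{theorem}

\begin{proof}
Let $i\in\mathcal I$ and let $v\in X$ realize $\kappa_i$. There are $\alpha\in\Supp(\xi)$ and $r\in\Rp$ with $\alpha+r$ within distance $d$ of $(\beta_i+d+1)v$. Then $\alpha_i<-\beta_i$ and $\omega\cdot\alpha\leq\kappa_i(\beta_i+d+1)+d\|\omega\|$. This gives the upper bound.

For the lower bound, let $\alpha\in\Supp(\xi)$ with $\alpha_i<-\beta_i$, and let $y\in X$ be within distance $d$ of $\alpha$. Then $y_i<d-\beta_i$, so the hypothesis on $\beta$ forces $i\in\mathcal I$. Hence $\omega\cdot y\geq-\kappa_iy_i$, and $\omega\cdot\alpha\geq\kappa_i(\beta_i-d)-d\|\omega\|$.

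If $t=\min_{i\in\mathcal I}\kappa_i\beta_i$, then $\omega\cdot\beta\geq t/a(\omega)$. Equality holds up to a bounded term when $\beta_i=\lceil t'/\kappa_i\rceil$ for $i\in\mathcal I$ and $\beta_j=\lceil d\rceil$ for $j\notin\mathcal I$, with $t'\to\infty$. This gives the value of the least $a$.

Finally, let $\omega'\in\Rpp$ lie on the boundary of $\tau$. There is a nonzero $v\in X\cap\omega'^\perp$, and it has a negative coordinate $v_i$. As $\omega\to\omega'$ we get $\kappa_i\leq\omega\cdot v/|v_i|\to0$, and so $a(\omega)\to0$.
\end{proof}

\end{document}
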